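\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Rbit}{R_{\rm bit}}
\newcommand{\Rord}{R_{\rm ord}}

\title{Exotic Polish groups inside Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every closed subgroup of the unitary group of $\ell^2$ embeds into $\ell^2$ as a uniform space. For abelian Polish groups this condition characterizes unitary representability, and Megrelishvili asked whether it does so in general. We show that it does not guarantee even one nontrivial unitary representation. We construct a Polish group which is uniformly homeomorphic to an abelian group of unitaries, has bi-invariant metrics of Euclidean distortion arbitrarily close to $1$, and has no nontrivial representation on any reflexive Banach space. The same method gives a monothetic Polish group whose weakly almost periodic functions are all constant, and an abelian Polish group with this property which has a topologically faithful representation on a Banach space with separable dual.
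\end{abstract}

\section{Introduction and Main Results}
Which Polish groups are groups of unitaries? For locally compact groups the regular representation settles the matter. Outside this class a nontrivial group may have no strongly continuous unitary representations other than trivial ones, and it is then called exotic. Herer--Christensen \cite{HC75} built such groups from pathological submeasures, and Banaszczyk \cite{Banaszczyk83} found them among quotients of Banach spaces by discrete subgroups. Further examples are due to Megrelishvili \cite{Me01}, Carderi--Thom \cite{CT18}, Schneider--Solecki \cite{SS24} and Schneider--Thom \cite{ST26}. Our starting point is the study of the above question by Ando--Matsuzawa \cite{AM}, from which we take the first two of the following terms. A Polish group is called
\begin{list}{}{}
\item[(i)] {\it strongly unitarily representable} (SUR) if it embeds as a closed subgroup into $\mathcal{U}(\ell^2)$ with the strong operator topology;
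\item[(ii)] of {\it finite type} if it embeds in the same way into the unitary group of a finite von Neumann algebra;
\item[(iii)] {\it uniformly embeddable} if, with its left uniform structure, it is uniformly homeomorphic to a subset of $\ell^2$.
\end{list}

It is shown in \cite{AM} that the unitary group of an infinite-dimensional C$^*$-algebra is not SUR in the norm topology. The proof finds an abelian subgroup which is not SUR, and for abelian groups SUR is a matter of uniform geometry alone. Indeed, Megrelishvili \cite{Me00} observed that every SUR group is uniformly embeddable, and the averaging argument of Aharoni--Maurey--Mityagin \cite{AMM85} gives the converse for abelian groups. The argument also applies to amenable SIN groups, where SIN means that there is a compatible bi-invariant metric (see Galindo \cite[$\S$2]{Galindo09}). Megrelishvili \cite[Question 4.4]{Me00} asked whether every uniformly embeddable Polish group is SUR, and the question is repeated in \cite[Question 1]{Galindo09}. A positive answer would describe the closed subgroups of $\mathcal{U}(\ell^2)$ without any reference to representations. The closest counterexample we know of concerns Popa's parallel question on groups of finite type: Ando--Matsuzawa--Thom--T\"ornquist \cite{AMTT} found a SIN group which is SUR but not of finite type.

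In $\S$\ref{sec: main} we answer Megrelishvili's question negatively, in a strong form. Our main result (Theorem \ref{thm: main}) is that {\it there is an exotic SIN Polish group which is uniformly embeddable}. The group is uniformly homeomorphic to $L^0([0,1),\Z)$, which is abelian and of finite type. For every $\varepsilon>0$ it has a compatible bi-invariant metric which embeds into $\ell^2$ with distortion at most $1+\varepsilon$. This is sharp, since $\varepsilon=0$ would force the group to be SUR. Nevertheless, all of its representations on reflexive Banach spaces, and even on Banach spaces not containing $\ell^1$, are trivial. It follows that no property of the underlying uniform space can characterize SUR, finite type, or the existence of a nontrivial unitary representation (Corollary \ref{cor: no characterization}).

In $\S$\ref{sec: abelian} we keep commutativity and drop uniform embeddability. Megrelishvili \cite{Me01} proved that ${\rm Homeo}_+[0,1]$ has no nontrivial isometric representation on a reflexive space; equivalently, its weakly almost periodic (WAP) functions are constant. Among abelian groups, $c_0$ has no topologically faithful representation of this kind \cite{FG09}, but its characters separate points. To our knowledge, no nontrivial abelian Polish group with only constant WAP functions was known (see \cite{Me07,GM14} for this circle of problems). We construct one which is monothetic, and one which is a topological vector space (Theorem \ref{thm: submeasure} and Corollary \ref{cor: monothetic}). We also construct one which has a topologically faithful isometric representation on an Asplund space (Theorem \ref{thm: Asplund}). In particular, Asplund representability is strictly weaker than reflexive representability for Polish groups.

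All the triviality statements come from one criterion, proved in $\S$\ref{sec: criterion}. It compares iterated limits of a matrix coefficient along products of many sequences. Such comparisons go back to Grothendieck's double limit theorem, and Raynaud \cite{Raynaud83} used them in the uniform geometry of $c_0$. The two patterns we use are the order property and the independence property of model theory; see Ibarluc\'ia \cite{Ibarlucia16} for their relation to Banach representations, and Scow \cite{Scow12} for an analogous collapse of graph-indexed families. To realize these patterns inside Hilbert space, we take an inverse limit of groups of finite type along maps which are only approximately multiplicative. The maps are built from Brooks' counting quasimorphisms \cite{Brooks81}, with values in a metric group as in Kazhdan's $\varepsilon$-representations \cite{Kazhdan82}, and are extended to free products by Rolli's method \cite{Rolli13}.

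\section{Preliminaries}\label{sec: preliminaries}
We put $\N=\{0,1,2,\dots\}$. The open identity neighborhoods of a topological group $G$ form the set $\mathscr{N}(G)$. For a countable group $K$, let $L^0(K)$ be the group of measurable maps $[0,1)\to K$ modulo null sets. It is a Polish group for the complete bi-invariant metric
\[h(u,v)={\rm Leb}\{t\in[0,1)\mid u(t)\neq v(t)\}.\]
It is of finite type, because the natural map from $L^0(K)$ to the unitary group of $L^{\infty}[0,1)\overline{\otimes}L(K)$ satisfies $\|u-v\|_2^2=2h(u,v)$.

\begin{definition}
A {\it representation} of a topological group $G$ on a Banach space $E$ is a homomorphism $\pi\colon G\to{\rm GL}(E)$ such that $g\mapsto\pi(g)\xi$ is norm-continuous for each $\xi\in E$. Its {\it matrix coefficients} are the functions $g\mapsto\varphi(\pi(g)\xi)$ with $\xi\in E$ and $\varphi\in E^*$. We call $\pi$
\begin{list}{}{}
\item[(i)] {\it trivial} if $\pi(g)=1$ for all $g\in G$;
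\item[(ii)] {\it uniformly bounded} if $\sup_{g\in G}\|\pi(g)\|<\infty$;
\item[(iii)] {\it topologically faithful} if it is a homeomorphism onto its image for the strong operator topology.
\end{list}
\end{definition}

Reflexive spaces and spaces with separable dual are Asplund spaces, and Asplund spaces contain no isomorphic copy of $\ell^1$. We recall three known results.

\begin{theorem}[\cite{Rosenthal74,Dor75}]\label{thm: Rosenthal}
In a real or complex Banach space not containing $\ell^1$, every bounded sequence has a weakly Cauchy subsequence.
\end{theorem}

\begin{theorem}[see \cite{Me03}]\label{thm: WAP}
Every continuous {\rm WAP} function on a topological group is a matrix coefficient of an isometric representation on a reflexive space.
\end{theorem}

\begin{theorem}[\cite{Me03,GM06}]\label{thm: coefficient}
Let $G$ be an abelian Polish group and $f\colon G\to\mathbb{R}$ be bounded and uniformly continuous. Let $X_f$ be the pointwise closure of the set of translates of $f$. If $X_f$ is separable in the supremum norm, then $f$ is a matrix coefficient of an isometric representation on a Banach space with separable dual.
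\end{theorem}

Theorem \ref{thm: WAP} serves only to rephrase our conclusions. A proof of Theorem \ref{thm: coefficient} is given in the Appendix.

As in \cite{AM}, a topological group $G$ is called {\it bounded} if each $U\in\mathscr{N}(G)$ satisfies $G=U^mF$ for some $m\ge1$ and some finite set $F$.

\begin{lemma}\label{lem: bounded}
Every representation $\pi$ of a bounded metrizable group $G$ is uniformly bounded.
\end{lemma}
\begin{proof}
It suffices to find $U\in\mathscr{N}(G)$ on which $\|\pi(\cdot)\|$ is bounded. If there were none, some sequence $g_n\to1$ would satisfy $\|\pi(g_n)\|\to\infty$. This contradicts the Banach--Steinhaus Theorem.
\end{proof}

\section{A Criterion for Triviality}\label{sec: criterion}
In this section we describe elements which must lie in the kernel of a representation.

\begin{definition}\label{def: negligible}
Let $R\subset\N\times\N$ and $k\ge2$. A tuple $\bv=(v_1,\dots,v_k)\in\N^k$ is {\it positive} if $(v_i,v_j)\in R$ for all $i<j$, and {\it negative} if $(v_i,v_j)\notin R$ for all $i<j$. In either case we call $\bv$ {\it pure}. We put $\sigma(\bv)=1$ for positive tuples and $\sigma(\bv)=0$ for negative ones.

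An element $a$ of a topological group $G$ is {\it $R$-negligible} if for every $U\in\mathscr{N}(G)$ there exist $k\ge2$ and maps $x_1,\dots,x_k\colon\N\to G$ such that
\begin{equation}\label{eq: negligible}
x_1(v_1)x_2(v_2)\cdots x_k(v_k)\in a^{\sigma(\bv)}U\qquad\text{for every pure }\bv\in\N^k.
\end{equation}
\end{definition}

We use the two relations
\begin{align*}
\Rord&=\{(v,w)\mid v<w\},\\
\Rbit&=\{(v,w)\mid 2^v\text{ occurs in the binary expansion of }w\}.
\end{align*}

\begin{theorem}\label{thm: criterion}
Let $\pi$ be a uniformly bounded representation of a topological group $G$ on a Banach space $E$, and let $a\in G$. Then $\pi(a)=1$ in each of the following cases.
\begin{list}{}{}
\item[{\rm(i)}] $E$ is reflexive and $a$ is $\Rord$-negligible.
\item[{\rm(ii)}] $E$ does not contain $\ell^1$ and $a$ is $\Rbit$-negligible.
\end{list}
\end{theorem}
\begin{proof}
Fix $\xi\in E$, $\varphi\in E^*$ and $\varepsilon>0$, and put $f(g)=\varphi(\pi(g^{-1})\xi)$. It suffices to show that $|f(a)-f(1)|\le2\varepsilon$. Choose $U\in\mathscr{N}(G)$ such that $|f(u)-f(1)|<\varepsilon$ and $|f(au)-f(a)|<\varepsilon$ for $u\in U$. Take $x_1,\dots,x_k$ as in (\ref{eq: negligible}). Then $F(\bv)=f(x_1(v_1)\cdots x_k(v_k))$ satisfies
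\begin{equation}\label{eq: values}
|F(\bv)-f(a^{\sigma(\bv)})|<\varepsilon\qquad\text{for every pure }\bv.
\end{equation}

Let $E_0$ be the closed span of the orbit of $\xi$ under the countable group generated by the elements $x_i(v)$. It is separable, and we regard $\varphi$ as an element of $E_0^*$. Let $T_i(v)$ be the adjoint of $\pi(x_i(v)^{-1})|_{E_0}$. Then
\[F(\bv)=\langle T_1(v_1)\cdots T_k(v_k)\varphi,\xi\rangle.\]
Call an infinite set $W\subset\N$ {\it $i$-convergent} if, for every $\psi\in E_0^*$, the functionals $T_i(v)\psi$ converge weak$^*$ as $v\to\infty$ in $W$. Every infinite set contains an $i$-convergent set. Indeed, Theorem \ref{thm: Rosenthal} and a diagonal argument make $\pi(x_i(v)^{-1})\zeta$ weakly Cauchy for all $\zeta$ in a countable dense subset of $E_0$, and hence for all $\zeta\in E_0$ by uniform boundedness.

Suppose that $W_i$ is $i$-convergent for each $i$, and let $P_i$ be the limit of $T_i(v)$ along $W_i$. It is a bounded operator on $E_0^*$. Since each $T_i(v)$ is weak$^*$-continuous, we may evaluate the following limits from the inside out:
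\begin{equation}\label{eq: iterated}
\lim_{v_1\in W_1}\ \lim_{v_2\in W_2}\cdots\lim_{v_k\in W_k}F(\bv)=\langle P_1P_2\cdots P_k\varphi,\xi\rangle=:\alpha.
\end{equation}
The value $\alpha$ does not change if each $W_i$ is replaced by an infinite subset.

(i) Take any such sets $W_i$. Increasing tuples are positive, so (\ref{eq: values}) and (\ref{eq: iterated}) give $|\alpha-f(a)|\le\varepsilon$. By reflexivity, the operators $P_i$ are weak$^*$-continuous too. Hence we also have $\lim_{v_k\in W_k}\cdots\lim_{v_1\in W_1}F(\bv)=\alpha$. Decreasing tuples are negative, so $|\alpha-f(1)|\le\varepsilon$.

(ii) We choose the sets $W_i$ successively, together with partitions $W_i=W_i^+\sqcup W_i^-$ into infinite sets. At stage $i$, put $Q_i=\bigcup_{j<i}W_j^+$ and
\[w_{i,m}=2^{km+i}+\sum_{v\in Q_i,\ v<m}2^v,\qquad m\ge1.\]
Let $W_i$ be an $i$-convergent subset of $\{w_{i,m}\mid m\ge1\}$, and split it into two infinite sets in any way.

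The position of the leading binary digit shows that $W_1,\dots,W_k$ are disjoint. For $m>v$, we have $(v,w_{i,m})\in\Rbit$ if and only if $v\in Q_i$. Thus, for $j<i$, a given element of $W_j^+$ is related to all sufficiently large elements of $W_i$, and a given element of $W_j^-$ is related to no sufficiently large element of $W_i$. Computing (\ref{eq: iterated}) along the sets $W_i^+$ therefore gives $|\alpha-f(a)|\le\varepsilon$. Computing it along the sets $W_i^-$ gives $|\alpha-f(1)|\le\varepsilon$.
\end{proof}

\section{Unitary Representability and Uniform Embeddability}\label{sec: main}
This section is devoted to the main theorem. The left and right uniform structures of a SIN group coincide, so the statement does not depend on a choice between them.

\begin{theorem}\label{thm: main}
There exists a {\rm SIN} Polish group $G$ with the following properties.
\begin{list}{}{}
\item[{\rm(i)}] $G$ is uniformly homeomorphic to $L^0(\Z)$.
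\item[{\rm(ii)}] For every $\varepsilon>0$, there exist a compatible bi-invariant metric $d$ on $G$ and a map $\Phi\colon G\to\ell^2$ such that
\[\|\Phi(u)-\Phi(v)\|\le d(u,v)\le(1+\varepsilon)\|\Phi(u)-\Phi(v)\|,\qquad u,v\in G.\]
\item[{\rm(iii)}] Every representation of $G$ on a Banach space not containing $\ell^1$ is trivial. In particular, $G$ is exotic and every continuous {\rm WAP} function on $G$ is constant.
\end{list}
Moreover, $G$ can be chosen to contain any given countable group as a discrete subgroup.
\end{theorem}

Throughout the section, pure tuples are taken with respect to $\Rbit$. We need one algebraic lemma.

\begin{lemma}\label{lem: one step}
Let $K$ be a countable group and $N\ge1$. There exist a countable group $K'$ containing $K^N$ as a subgroup, and a map $r\colon K'\to K^N$, with the following properties.
\begin{list}{}{}
\item[{\rm(i)}] $r$ is the identity on $K^N$, and every fiber of $r$ is infinite.
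\item[{\rm(ii)}] For all $x,y\in K'$, we have $r(x^{-1})=r(x)^{-1}$, and $r(xy)$ differs from $r(x)r(y)$ in at most three coordinates.
\item[{\rm(iii)}] There are elements $x_{a,i,v}\in K'$ $(a\in K^N,\ 1\le i\le N+1,\ v\in\N)$ such that for every $a\in K^N$ and every pure $\bv\in\N^{N+1}$,
\[r(x_{a,1,v_1}\,x_{a,2,v_2}\cdots x_{a,N+1,v_{N+1}})=a^{\sigma(\bv)}.\]
\end{list}
\end{lemma}
\begin{proof}
Let $F$ be the free group on the symbols $x_{a,i,v}$. By a letter we mean a symbol or its inverse. For $a\in K^N$ and $1\le i\le N$, let $a^{[i]}\in K^N$ have $i$-th coordinate $a_i$ and all other coordinates $1$. For $(v,w)\in\Rbit$, put
\[c(x_{a,i,v},\,x_{a,i+1,w})=a^{[i]},\qquad c(x_{a,i+1,w}^{-1},\,x_{a,i,v}^{-1})=(a^{[i]})^{-1}.\]
Put $c=1$ on all other pairs of letters. For a reduced word $l_1\cdots l_m$, define
\[\mu(l_1\cdots l_m)=c(l_1,l_2)\,c(l_2,l_3)\cdots c(l_{m-1},l_m),\]
which is $1$ if $m\le1$. Then $\mu(f^{-1})=\mu(f)^{-1}$ for all $f\in F$.

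If there is no cancellation between reduced words $p$ and $q$, then $\mu(pq)$ and $\mu(p)\mu(q)$ differ in at most one coordinate, since every value of $c$ has at most one nontrivial coordinate. Given $f,g\in F$, write $f=pq$, $g=q^{-1}s$ and $fg=ps$, with no cancellation in any of these three products. Outside at most three coordinates, we then have
\[\mu(f)\mu(g)=\mu(p)\mu(q)\mu(q)^{-1}\mu(s)=\mu(fg).\]

Let $K'=K^N*F$. Define $r(x)$ by replacing each syllable $f\in F$ in the normal form of $x$ by $\mu(f)$ and multiplying out in $K^N$. Then $r$ is the identity on $K^N$ and commutes with inversion. Since $r(al)=a$ for every $a\in K^N$ and every letter $l$, the fibers are infinite.

When two normal forms $x$ and $y$ are multiplied, some syllables cancel in pairs, and then at most one pair $s,s'$ of syllables from the same factor merges. The images of the cancelled syllables also cancel in $r(x)r(y)$. So $r(xy)$ and $r(x)r(y)$ can differ only in those coordinates in which $r(ss')$ and $r(s)r(s')$ differ. There are none if $s,s'\in K^N$, and at most three if $s,s'\in F$. This proves (ii).

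Finally, the left hand side in (iii) is the product of the elements $a^{[i]}$ over those $i$ for which $(v_i,v_{i+1})\in\Rbit$. It equals $a$ for positive $\bv$ and $1$ for negative $\bv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $K_0$ be any countably infinite group, and put $N_n=6\cdot2^{n+1}$ for $n\ge1$. Repeated use of Lemma \ref{lem: one step} gives countable groups $K_n\supset K_{n-1}^{N_n}$ and maps $r_n\colon K_n\to K_{n-1}^{N_n}$. Write $L_n=L^0(K_n)$. Define $p_n\colon L_n\to L_{n-1}$ and $\iota_n\colon L_{n-1}\to L_n$ by
\[p_n(u)\Bigl(\frac{t+i-1}{N_n}\Bigr)=r_n(u(t))_i,\qquad \iota_n(w)(t)=\Bigl(w\Bigl(\frac{t+i-1}{N_n}\Bigr)\Bigr)_{i=1}^{N_n},\]
where $t\in[0,1)$ and $1\le i\le N_n$. The map $\iota_n$ is an $N_n$-Lipschitz homomorphism, and
\begin{equation}\label{eq: section}
p_n(\iota_n(w))=w,\qquad\iota_n(p_n(u))=r_n\circ u.
\end{equation}
The map $p_n$ is $1$-Lipschitz, preserves the identity and commutes with inversion. By Lemma \ref{lem: one step}(ii),
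\begin{equation}\label{eq: defect}
h\bigl(p_n(uv),\,p_n(u)p_n(v)\bigr)\le\frac{3}{N_n}=2^{-n-2},\qquad u,v\in L_n.
\end{equation}
For $j<n$ let $p_{j,n}=p_{j+1}\circ\cdots\circ p_n\colon L_n\to L_j$, and let $p_{n,n}={\rm id}$. We define
\[G=\Bigl\{u=(u_n)_{n\in\N}\in\prod_{n\in\N}L_n\ \Big|\ p_n(u_n)=u_{n-1}\text{ for all }n\ge1\Bigr\}.\]
This is a closed subset of the product, and we give it the product uniform structure. Thus $G$ is a Polish space. Put $h_n(u,v)=h(u_n,v_n)$ for $u,v\in G$. Since each $p_n$ is $1$-Lipschitz,
\begin{equation}\label{eq: monotone}
h_0\le h_1\le h_2\le\cdots\le1.
\end{equation}
The rest of the proof consists of five steps.

\medskip
{\bf Step 1.} The formula
\begin{equation}\label{eq: law}
(uv)_j=\lim_{n\to\infty}p_{j,n}(u_nv_n),\qquad j\in\N,
\end{equation}
defines a group law on $G$.

By (\ref{eq: defect}), for $n>j$ we have
\[h\bigl(p_{j,n}(u_nv_n),\,p_{j,n-1}(u_{n-1}v_{n-1})\bigr)\le2^{-n-2}.\]
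So the limit exists in $L_j$, and
\begin{equation}\label{eq: almost hom}
h\bigl((uv)_j,\,u_jv_j\bigr)\le2^{-j-2}.
\end{equation}
The continuity of the maps $p_j$ gives $uv\in G$. It is immediate from (\ref{eq: law}) that $(1)_{n\in\N}$ is an identity element and that $(u_n^{-1})_{n\in\N}$ is an inverse of $u$. By (\ref{eq: almost hom}) and the bi-invariance of $h$, both $((uv)w)_n$ and $(u(vw))_n$ are within $2^{-n-1}$ of $u_nv_nw_n$. Hence $h_n((uv)w,u(vw))\to0$. By (\ref{eq: monotone}) all these distances vanish, which proves associativity.

\medskip
{\bf Step 2.} $G$ is a SIN Polish group, and (ii) holds.

We first show that for $g,u,v\in G$ and $j\in\N$,
\begin{equation}\label{eq: translation}
h_j(gu,gv)\le h_j(u,v)+\sum_{n>j}2^{-n-1}h_n(u,v).
\end{equation}
Fix $j$. Define pseudometrics $\delta_n\le1$ on $K_n$ for $n\ge j$ by
\[\delta_j(x,y)=1_{x\neq y},\qquad\delta_n(x,y)=\frac1{N_n}\sum_{i=1}^{N_n}\delta_{n-1}\bigl(r_n(x)_i,\,r_n(y)_i\bigr).\]
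By induction on $n$,
\[h\bigl(p_{j,n}(w),p_{j,n}(w')\bigr)=\int_0^1\delta_n(w(t),w'(t))\,{\rm d}t,\qquad w,w'\in L_n.\]
For $n>j$ and $x,y,z\in K_n$, we have
\[\delta_n(zx,zy)\le\frac1{N_n}\sum_{i=1}^{N_n}\delta_{n-1}\bigl(r_n(z)_i\,r_n(x)_i,\ r_n(z)_i\,r_n(y)_i\bigr)+\frac{6}{N_n}1_{x\neq y}.\]
Indeed, the left hand side vanishes if $x=y$. If $x\ne y$, then by Lemma \ref{lem: one step}(ii) the sum defining it differs from the sum on the right in at most six terms. Now substitute $(x,y,z)=(u_n(t),v_n(t),g_n(t))$ and integrate over $t$. With $D_n=h(p_{j,n}(g_nu_n),p_{j,n}(g_nv_n))$, we obtain
\[D_n\le D_{n-1}+2^{-n-1}h_n(u,v).\]
Since $D_j=h_j(u,v)$ and $D_n\to h_j(gu,gv)$, (\ref{eq: translation}) follows.

For $m\in\N$, let
\[\rho_m=\sum_{n\ge m}2^{m-n-1}h_n.\]
By (\ref{eq: monotone}), this is a metric inducing the uniform structure of $G$. For $j\ge m$, (\ref{eq: translation}) gives $h_j(gu,gv)\le h_j(u,v)+2^{-m}\rho_m(u,v)$. The weights in $\rho_m$ add up to $1$, so left translations are $(1+2^{-m})$-Lipschitz for $\rho_m$. Inversion is an isometry, so the same holds for right translations. Therefore
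\[d_m(u,v)=\sup_{g,g'\in G}\rho_m(gug',gvg')\]
is a bi-invariant metric with
\begin{equation}\label{eq: distortion}
\rho_m\le d_m\le(1+2^{-m})^2\rho_m.
\end{equation}
A group with a bi-invariant metric is a topological group. Hence $G$ is a SIN Polish group, and its group uniformity is the product uniform structure.

Let $(e_x)_{x\in K_n}$ be the standard basis of $\ell^2(K_n)$, and define
\[\Phi\colon G\to\bigoplus_{n\ge m}L^2\bigl([0,1),\ell^2(K_n)\bigr),\qquad\Phi(u)=\bigl(2^{(m-n-2)/2}\,e_{u_n(\cdot)}\bigr)_{n\ge m}.\]
Then $\|\Phi(u)-\Phi(v)\|^2=\rho_m(u,v)$. By (\ref{eq: distortion}), the metric $d=\sqrt{d_m}$ satisfies (ii) as soon as $2^{-m}\le\varepsilon$.

\medskip
{\bf Step 3.} (i) holds.

Let $\kappa_0\colon K_0\to\Z$ be a bijection. For $n\ge1$, Lemma \ref{lem: one step}(i) provides a map $\kappa_n\colon K_n\to\Z$ such that $(r_n,\kappa_n)\colon K_n\to K_{n-1}^{N_n}\times\Z$ is a bijection. Then
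\[L_n\to L_{n-1}\times L^0(\Z),\qquad w\mapsto(p_n(w),\,\kappa_n\circ w)\]
is a Lipschitz bijection. Its inverse is also Lipschitz, because (\ref{eq: section}) gives
\[h(w,w')\le N_n\,h(p_n(w),p_n(w'))+h(\kappa_n\circ w,\kappa_n\circ w').\]
By induction, $w\mapsto(\kappa_j\circ p_{j,n}(w))_{j=0}^n$ is a bi-Lipschitz bijection of $L_n$ onto $L^0(\Z)^{n+1}$. Under these bijections, $p_n$ becomes the map which forgets the last coordinate. Hence $G$ is uniformly homeomorphic to $L^0(\Z)^{\N}$. Cutting $[0,1)$ into countably many intervals shows that the topological groups $L^0(\Z)^{\N}$ and $L^0(\Z)$ are isomorphic.

\medskip
{\bf Step 4.} Each $L_n$ embeds into $G$, and $G$ is bounded.

Define $J_n\colon L_n\to G$ by
\[J_n(w)_j=\begin{cases}p_{j,n}(w)&(j\le n),\\ \iota_j\circ\cdots\circ\iota_{n+1}(w)&(j>n).\end{cases}\]
By (\ref{eq: section}), this sequence lies in $G$. For $j\ge n$, the map $w\mapsto J_n(w)_j$ is a homomorphism, so $J_n$ is a homomorphism by (\ref{eq: law}). It is continuous and has the continuous left inverse $u\mapsto u_n$. Hence it is an embedding of topological groups. In particular, the constant maps in $L_0$ give a discrete copy of $K_0$ in $G$. This proves the last assertion of the theorem.

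If $u_n=v_n$, then $\rho_0(u,v)\le2^{-n-1}$, and so $d_0(1,u^{-1}v)\le2^{-n+1}$. Thus for each $U\in\mathscr{N}(G)$ there is $n\in\N$ such that
\begin{equation}\label{eq: fibers small}
u,v\in G,\ u_n=v_n\ \Longrightarrow\ v\in uU.
\end{equation}
For this $n$ we have $G=J_n(L_n)U$. Every element of $L_n$ is a product of $m$ elements which are supported on intervals of length $1/m$. For large $m$, the map $J_n$ sends all such elements into $U$. Therefore $G=U^{m+1}$.

\medskip
{\bf Step 5.} (iii) holds.

By Step 4, Lemma \ref{lem: bounded} and Theorem \ref{thm: criterion}(ii), it suffices to show that every $a\in G$ is $\Rbit$-negligible. Let $U\in\mathscr{N}(G)$, choose $n$ as in (\ref{eq: fibers small}), and put $k=N_{n+1}+1$. The map $b=\iota_{n+1}(a_n)$ takes values in $K_n^{N_{n+1}}$. Using the elements of $K_{n+1}$ given by Lemma \ref{lem: one step}(iii), define $y_i(v)\in L_{n+1}$ and $x_i(v)\in G$ by
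\[y_i(v)(t)=x_{b(t),i,v},\qquad x_i(v)=J_{n+1}(y_i(v))\qquad(1\le i\le k,\ v\in\N).\]
Let $\bv\in\N^k$ be pure and put $y=y_1(v_1)\cdots y_k(v_k)$. Then $r_{n+1}\circ y=b^{\sigma(\bv)}$, whence $p_{n+1}(y)=a_n^{\sigma(\bv)}$ by (\ref{eq: section}). So $x_1(v_1)\cdots x_k(v_k)=J_{n+1}(y)$ has the same $n$-th coordinate as $a^{\sigma(\bv)}$. By (\ref{eq: fibers small}), it belongs to $a^{\sigma(\bv)}U$, as required. The assertion about WAP functions follows from Theorem \ref{thm: WAP}.
\end{proof}

\begin{corollary}\label{cor: no characterization}
A uniformly embeddable Polish group need not be {\rm SUR}. Even among connected {\rm SIN} Polish groups, none of the following properties is preserved by uniform homeomorphisms: being of finite type, being {\rm SUR}, having a nontrivial unitary representation, having a nontrivial representation on a reflexive space.
\end{corollary}
\begin{proof}
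The connected group $L^0(\Z)$ has all four properties, and the group of Theorem \ref{thm: main} has none of them.
\end{proof}

\begin{remark}
One cannot take $\varepsilon=0$ in Theorem \ref{thm: main}(ii). If a compatible left-invariant metric $d$ on a Polish group embeds isometrically into $\ell^2$, then $g\mapsto e^{-d(1,g)^2}$ is positive definite by Schoenberg's Theorem. This function generates a neighborhood basis of the identity, so the group is SUR (see \cite[Theorem 3.5]{AM}).
\end{remark}

\begin{remark}
The group $G$ is the closure of the increasing union of the subgroups $J_n(L_n)$, each of which is of finite type. Moreover, every closed abelian subgroup of $G$ is SUR, by \cite[$\S$2]{Galindo09}. In contrast to the groups treated in \cite[$\S$3.1]{AM}, the failure of SUR is thus invisible on abelian subgroups. We do not know whether an exotic Polish group can have a topologically faithful uniformly bounded representation on $\ell^2$.
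\end{remark}

\section{Abelian Groups without Reflexive Representations}\label{sec: abelian}
We next apply Theorem \ref{thm: criterion} to abelian groups. The following observation takes the place of Lemma \ref{lem: one step}. It holds for every relation $R$.

\begin{lemma}\label{lem: separation}
Let $n\ge2$, and let $\mathcal{F}$ be a set of fewer than $n$ pure tuples of length $n^2$. Then there exists $\omega\colon\{1,\dots,n^2\}\times\N\to\{0,1\}$ such that
\[\sum_{i=1}^{n^2}\omega(i,v_i)=\sigma(\bv),\qquad\bv\in\mathcal{F}.\]
\end{lemma}
\begin{proof}
A positive tuple and a negative tuple agree in at most one coordinate. There are fewer than $n^2$ such pairs in $\mathcal{F}$, so there is a coordinate $i_0$ in which none of these pairs agrees. Put $\omega(i_0,v_{i_0})=1$ for all positive $\bv\in\mathcal{F}$, and put $\omega=0$ elsewhere.
\end{proof}

\subsection{Groups of Measurable Maps}
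Let $\Omega$ be a Cantor space. A {\it submeasure} on $\Omega$ is a monotone subadditive function $\phi$ from the clopen subsets of $\Omega$ to $[0,\infty)$ with $\phi(\emptyset)=0$. For a Polish group $K$, let $S(\phi,K)$ be the group of locally constant maps $\Omega\to K$, with the basic identity neighborhoods
\[\{u\mid\phi(\{\omega\mid u(\omega)\notin V\})<\varepsilon\},\qquad V\in\mathscr{N}(K),\ \varepsilon>0.\]
The two-sided completion of its Hausdorff quotient is a Polish group, denoted by $L^0(\phi,K)$. If $\phi(\Omega)>0$, the constant maps form a closed subgroup isomorphic to $K$. Groups of this form are the exotic groups studied in \cite{HC75,SS24}.

\begin{theorem}\label{thm: submeasure}
There exists a nonzero submeasure $\phi$ on a Cantor space with the following property. For every Polish group $K$, every representation of $L^0(\phi,K)$ on a Banach space not containing $\ell^1$ is trivial.
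\end{theorem}
\begin{proof}
We use the relation $\Rbit$, and define $\phi$ by weighted covers in the manner of \cite{HC75}. Let
\[\Omega=\prod_{n\ge2}\{0,1\}^{\{1,\dots,n^2\}\times\N}.\]
For $n\ge2$ and a pure tuple $\bv$ of length $n^2$, consider the clopen set
\[D_{n,\bv}=\Bigl\{\omega\in\Omega\ \Big|\ \sum_{i=1}^{n^2}\omega_n(i,v_i)\neq\sigma(\bv)\Bigr\}.\]
We say that it has level $n$ and weight $1/n$.

For each $n$, the space $\Omega$ is covered by $n^2+1$ sets of level $n$. To see this, take a positive tuple $\bv$, for example $v_1=0$ and $v_{i+1}=2^{v_i+1}-1$. The constant tuples $\mathbf{w}_i=(v_i,\dots,v_i)$ are negative. If $\omega$ lies in none of the sets $D_{n,\mathbf{w}_i}$, then $\omega_n(i,v_i)=0$ for all $i$, and so $\omega\in D_{n,\bv}$.

For a clopen set $C$, let $\phi(C)$ be the infimum of the total weights of finite covers of $C$ by sets $D_{n,\bv}$. This is a submeasure. A family of total weight less than $1$ contains fewer than $n$ sets of level $n$, for each $n$. Applying Lemma \ref{lem: separation} at every level, we find a point outside the union of the family. Hence $\phi(\Omega)\ge1$.

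Let $U\in\mathscr{N}(L^0(\phi,K))$. Choose $n$ so large that $U$ contains every element of $S(\phi,K)$ which equals $1$ outside a set of submeasure at most $1/n$. The above cover shows that $S(\phi,K)\subset U^{n^2+1}$. By density, $L^0(\phi,K)=U^{n^2+2}$. Thus $L^0(\phi,K)$ is bounded.

Now let $a\in S(\phi,K)$. For the same $U$ and $n$, define $x_i(v)\in S(\phi,K)$ by
\[x_i(v)(\omega)=a(\omega)^{\omega_n(i,v)}\qquad(1\le i\le n^2,\ v\in\N).\]
For pure $\bv$, the product $x_1(v_1)\cdots x_{n^2}(v_{n^2})$ agrees with $a^{\sigma(\bv)}$ outside $D_{n,\bv}$, so it lies in $a^{\sigma(\bv)}U$. Hence $a$ is $\Rbit$-negligible. By Lemma \ref{lem: bounded} and Theorem \ref{thm: criterion}(ii), every representation as in the statement is trivial on a dense subgroup, and is therefore trivial.
\end{proof}

\begin{corollary}\label{cor: monothetic}
There exist a nontrivial monothetic Polish group and a nonzero Polish vector space on which every continuous {\rm WAP} function is constant. Moreover, every abelian Polish group is a closed subgroup of an abelian Polish group with this property.
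\end{corollary}
\begin{proof}
By Theorems \ref{thm: submeasure} and \ref{thm: WAP}, all the groups $L^0(\phi,K)$ have only constant WAP functions. They are abelian when $K$ is, and $L^0(\phi,\mathbb{R})$ is a topological vector space. It remains to see that $L^0(\phi,\mathbb{T})$ is monothetic. This group contains a dense increasing union of continuous homomorphic images of finite-dimensional tori, and the topological generators of a torus are dense in it. So for each nonempty open set $O$, the elements having a power in $O$ form a dense open set. The Baire Category Theorem now provides a topological generator.
\end{proof}

\subsection{Asplund Representability}
If $\Rord$ is used in place of $\Rbit$, one can destroy the reflexive representations and keep a faithful Asplund representation.

\begin{theorem}\label{thm: Asplund}
There exists a nontrivial abelian Polish group $A$ with the following properties.
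\begin{list}{}{}
\item[{\rm(i)}] Every uniformly bounded representation of $A$ on a reflexive space is trivial.
\item[{\rm(ii)}] $A$ has a topologically faithful isometric representation on a Banach space with separable dual.
\end{list}
\end{theorem}

As in the work of Banaszczyk \cite{Banaszczyk83} and Glasner--Weiss \cite{GW12}, we divide by a discrete subgroup, which leaves the local structure unchanged. From now on, pure tuples are taken with respect to $\Rord$.

For $n\ge2$, let $B_n$ be the $\mathbb{F}_2$-vector space with a basis consisting of $z_n$ and $e_{n,i,v}$ $(1\le i\le n^2,\ v\in\N)$. For a pure tuple $\bv$ of length $n^2$, put
\[s_{n,\bv}=\sigma(\bv)z_n+\sum_{i=1}^{n^2}e_{n,i,v_i}.\]
For $c\in B_n$, let $\ell(c)\in\N\cup\{\infty\}$ be the least number of vectors $s_{n,\bv}$ with sum $c$. Then $|c|_n=\min\{1,\ell(c)/n\}$ is a group norm on $B_n$. We need two facts about it.

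\begin{lemma}\label{lem: blocks}
Let $n\ge2$.
\begin{list}{}{}
\item[{\rm(i)}] $|z_n|_n=1$.
\item[{\rm(ii)}] There are only countably many functions on $B_n$ of the form $c\mapsto\lim_j|c+c_j|_n$, where $(c_j)$ is a sequence in $B_n$ with $|c_j|_n<1$.
\end{list}
\end{lemma}
\begin{proof}
(i) Given fewer than $n$ vectors $s_{n,\bv}$, take $\omega$ from Lemma \ref{lem: separation}. The linear functional defined by $z_n\mapsto1$ and $e_{n,i,v}\mapsto\omega(i,v)$ vanishes on all of them. So $z_n$ is not their sum.

(ii) Put $M=n^3$. The {\it support} of $c\in B_n$ is the set $\{w_1<\dots<w_m\}$ of those $w\in\N$ for which some $e_{n,i,w}$ occurs in $c$. The {\it pattern} of $c$ is the list of the following data, where $w_0=-1$:
\begin{list}{}{}
\item[(a)] the number $m$ and the coefficient of $z_n$;
\item[(b)] the coefficients of $e_{n,i,w_l}$, indexed by $(i,l)$;
\item[(c)] the numbers $\min\{M,w_l-w_{l-1}\}$, $1\le l\le m$.
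\end{list}
We claim that $|c|_n$ depends only on the pattern. Suppose that $c$ is a sum of fewer than $n$ vectors $s_{n,\bv}$, and that $c'$ has the same pattern. The entries of the tuples involved form a set $Z$ which contains the support of $c$ and has fewer than $M$ elements. By (c), the increasing bijection between the supports of $c$ and $c'$ extends to an increasing injection $Z\to\N$. This injection preserves positive and negative tuples, so it turns the expression for $c$ into an expression for $c'$ of the same length. The claim follows by symmetry.

Let $(c_j)$ be as in the statement. The support of each $c_j$ has fewer than $M$ elements, and there are only finitely many patterns with $m<M$. Pass to a subsequence along which every coefficient is eventually constant, and then to a further subsequence. We may then write $c_j=c^0+c_j'$, where $c^0\in B_n$ is fixed, all $c_j'$ have the same pattern, and the support of $c_j'$ eventually avoids any given finite set. For fixed $c$ and large $j$, the pattern of $c+c_j$ is determined by $c+c^0$ and the pattern of $c_j'$. So the limit function is determined by $c^0$ and one pattern, which leaves countably many possibilities.
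\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Asplund}]
Let $B=\bigoplus_{n\ge2}B_n$ be the algebraic direct sum, with the norm $|b|=\sum_n|b_n|_n$. Choose $a_n\in\bigoplus_{m<n}B_m$ so that every element of the countable group $B$ equals $a_n$ for infinitely many $n$. Let $\Lambda$ be the span of the elements $z_n+a_n$. The last nonzero component of a nonzero $\lambda\in\Lambda$ is some $z_n$, so $|\lambda|\ge1$ by Lemma \ref{lem: blocks}(i). Therefore
\[\|b+\Lambda\|=\inf_{\lambda\in\Lambda}|b+\lambda|\]
is a norm on $A_0=B/\Lambda$. Let $A$ be the completion of $A_0$. It is nontrivial, because $0<|s_{n,\bv}|<1$.

(i) Let $a\in A_0$. For infinitely many $n$, we have $a=a_n+\Lambda=z_n+\Lambda$. For such $n$, put $x_i(v)=e_{n,i,v}+\Lambda$. If $\bv$ is pure, then
\[\sum_{i=1}^{n^2}x_i(v_i)=\sigma(\bv)a+(s_{n,\bv}+\Lambda),\qquad\|s_{n,\bv}+\Lambda\|\le\frac1n.\]
Thus every element of the dense subgroup $A_0$ is $\Rord$-negligible, and Theorem \ref{thm: criterion}(i) applies.

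(ii) Let $f(x)=\max\{0,\frac14-\|x\|\}$ for $x\in A$. Since $f(x)\to f(0)$ forces $x\to0$, any representation which has $f$ as a matrix coefficient is topologically faithful. By Theorem \ref{thm: coefficient}, it suffices to show that $X_f$ is separable in the supremum norm.

All members of $X_f$ are $1$-Lipschitz. Hence supremum norms may be computed on $A_0$, and each $F\in X_f$ is the pointwise limit of a sequence $f(\cdot+y_j)$ with $y_j\in A_0$. Every nonzero $F$ is an $A_0$-translate of a member of $X_f$ which is positive at $0$. As $A_0$ is countable, we need only consider those $F$ with $F(0)>0$. We may then assume that $y_j=b^j+\Lambda$ with $|b^j|<\frac14$. After passing to a subsequence, the limits
\[\tau(b)=\lim_j|b+b^j|\quad(b\in B),\qquad\tau_n(c)=\lim_j|c+b^j_n|_n\quad(c\in B_n)\]
all exist.

Let $x\in A_0$. If $\|x\|\ge\frac12$, then $F(x)=0$. Otherwise $x=b+\Lambda$ with $|b|<\frac12$. In this case $|b+b^j+\lambda|>\frac14$ for all nonzero $\lambda\in\Lambda$, so $F(x)=\max\{0,\frac14-\tau(b)\}$. It is therefore enough to show that the functions $\tau$ arising in this way form a separable set for the uniform distance.

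Put $\theta_n(c)=\tau_n(c)-\tau_n(0)-|c|_n$. Since each $b\in B$ has only finitely many nonzero components,
\[\tau(b)=\tau(0)+|b|+\sum_{n\ge2}\theta_n(b_n).\]
The triangle inequality gives $|\theta_n|\le2\tau_n(0)$, and Fatou's Lemma gives $\sum_n\tau_n(0)\le\frac14$. Hence $\tau$ is a uniform limit of functions of the form
\[b\mapsto q+|b|+\sum_{n=2}^m\theta_n(b_n),\qquad q\in\mathbb{Q},\ m\ge2.\]
By Lemma \ref{lem: blocks}(ii), there are only countably many such functions altogether. This proves (ii).
\end{proof}

\section*{Appendix}
We derive Theorem \ref{thm: coefficient} in the exact form used above. The argument is the interpolation method of Davis--Figiel--Johnson--Pe\l czy\'nski, as adapted to Asplund spaces by Stegall and to group actions by Megrelishvili \cite{Me03}.

\begin{proof}[Proof of Theorem \ref{thm: coefficient}]
The group $G$ acts continuously by translations on the compact space $X_f$. So $(\pi(g)y)(F)=y(F(\cdot+g))$ defines an isometric representation on $Y=C(X_f,\mathbb{R})$. Define $\xi\in Y$ by $\xi(F)=F(0)$, and let $W$ be the absolutely convex hull of $\pi(G)\xi$. For $n\ge1$, let $\|\cdot\|_n$ be the Minkowski functional of $2^nW+2^{-n}B_Y$, where $B_Y$ is the unit ball of $Y$. This is an invariant norm equivalent to the norm of $Y$. Put
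\[E=\Bigl\{y\in Y\ \Big|\ \|y\|_E^2=\sum_{n\ge1}\|y\|_n^2<\infty\Bigr\}.\]
Then $E$ is the diagonal in the $\ell^2$-sum of the spaces $(Y,\|\cdot\|_n)$, so it is a Banach space. By dominated convergence, $\pi$ restricts to an isometric representation on $E$. Since $\xi\in E$ and $f(g)=(\pi(g)\xi)(f)$, the function $f$ is a matrix coefficient.

In the dual of the $\ell^2$-sum, the functionals with finitely many nonzero coordinates are dense. Hence the restrictions of elements of $Y^*$ are dense in $E^*$. For $\nu\in Y^*$ and every $n$,
\[\|\nu|_E\|\le2^n|\nu|_W+2^{-n}\|\nu\|,\qquad\text{where }|\nu|_W=\sup_{g\in G}\Bigl|\int F(g)\,{\rm d}\nu(F)\Bigr|.\]
So it suffices to show that the unit ball of $Y^*$ is separable for $|\cdot|_W$. Let $(F_j)$ be dense in $X_f$ for the supremum norm, and let $\varepsilon>0$. Closed balls for this norm are pointwise closed. Thus $X_f$ has a Borel partition $(C_j)$ such that $C_j$ lies within distance $\varepsilon$ of $F_j$. If $\|\nu\|\le1$, then $|\nu-\sum_j\nu(C_j)\delta_{F_j}|_W\le\varepsilon$. The measures carried by the countable set $\{F_j\}$ form a norm-separable space, and the separability of $E^*$ follows.
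\end{proof}

\end{document}
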